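\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{\textbf{A Simple Proof of APX-Completeness for\\
Multi-Agent Contracts with OXS Rewards}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the optimal contract problem for a team of agents with binary
actions. Feldman, Schlesinger, and Shani recently proved that it is
APX-complete for OXS rewards, so that gross-substitutes rewards admit no PTAS
unless $\mathsf{P}=\mathsf{NP}$.

We give a simpler proof, by a direct reduction from Independent Set. In our
instances, the reward and the total payment of every incentivizable team are
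given by counting formulas. This removes the main technical step of the
original proof, which converts an arbitrary team into a canonical one while
controlling the changes in payments. The reduction also shows that hardness
persists when all agents have the same cost, each agent can fill at most two
slots, and the weights depend only on the slots and take only two values.
\end{abstract}

\section{Introduction}

In the \emph{multi-agent binary-action} model of D\"utting et
al.~\cite{DEFK23}, which has its roots in~\cite{BFN06}, a principal hires a
team for a project. Each agent either works, at a cost $c_i$, or shirks. When
the team $S$ works, the project succeeds with probability $f(S)$, where $f$ is
called the \emph{reward} function. Effort is hidden, so the principal can only
promise each agent a share of the proceeds. Agent $i\in S$ needs a share of
$c_i/f_i(S)$, where $f_i(S):=f(S)-f(S\setminus\{i\})$ is his \emph{marginal
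contribution}. An agent is therefore expensive when his teammates can cover
for him. The \emph{optimal contract problem} asks for the team that leaves the
principal with the most.

The problem has an FPTAS when $f$ is additive and a constant-factor
approximation when $f$ is submodular~\cite{DEFK23}. For the intermediate class
of \emph{gross substitutes} (GS), the existence of a PTAS was open until
Feldman, Schlesinger, and Shani~\cite{FSS26} ruled it out, assuming
$\mathsf{P}\neq\mathsf{NP}$. Their main result is that the problem is
APX-complete already for \emph{OXS} rewards, where the value of a team is the
weight of its best matching to a set of slots. This paper gives a shorter
route to that result.

\subsection{Our Results}

We prove Main Theorem~1 (Theorem~3.1) of~\cite{FSS26}, with hardness on a
narrower class of instances.

\begin{maintheorem}[APX-completeness for {\bf OXS} rewards;
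Theorem~\ref{thm:main}]
For OXS rewards, computing an optimal contract is APX-complete. This holds
even when all costs are equal, each agent can fill at most two slots, and the
weights depend only on the slots and take only two values.
\end{maintheorem}

It matters which side of the matching carries the weights. If they depend only
on the \emph{agents}, then $f$ is a weighted rank function of a transversal
matroid, and an EPTAS exists~\cite[Theorem~4.1]{FSS26}.

\paragraph{The idea.}
Given a graph, create a heavy slot for each vertex and a light slot for each
edge. Each vertex has a group of agents, who can fill its own slot and the
slots of its edges. An agent hired alone from his group is the only one who
can fill the heavy slot, so he is cheap. If several agents are hired from one
group, losing any of them costs only a light slot, so each is expensive. The
principal thus wants to fill all slots while hiring exactly one agent from as
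many groups as possible. These groups form an independent set, since two
adjacent ones would leave nobody for the edge between them.

\paragraph{Comparison with the original proof.}
The reduction of~\cite{FSS26} translates Max-Cut into a CNF formula, and
encodes the formula using two kinds of agents, two costs, and three weights.
Utility is computed for the teams that encode truth assignments. Every other
team must then be converted into such a team, which requires examining how
marginals change under rematching and charging three kinds of payment increase
to the gain in reward~\cite[Lemma~3.2 and Appendix~A.2]{FSS26}.

Our proof needs neither the formula nor the conversion. One identity
(Lemma~\ref{lem:formulas}) gives the reward, and hence all the marginals, of
every incentivizable team. We read an independent set directly off any team
and never compare the payments of two teams. Both proofs cite the same two
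sources: \cite{AK00} for an APX-hard graph problem, and \cite{DEFK23} for
membership in APX.

\subsection{Related Work}

\paragraph{Hardness for OXS rewards.}
To our knowledge, \cite{FSS26} contains the only earlier proof of the theorem,
and we take two ideas from it. The first is that an agent's marginal drops
when a teammate can move from a lighter slot into the slot he vacates. The
second is to make costs small enough that leaving a slot empty does not pay.
The concluding argument in Section~\ref{subsec:together} also follows theirs.
Their CNF formula is an instance of Minimum Satisfiability, which Marathe and
Ravi~\cite{MR96} showed to be equivalent to Vertex Cover with respect to
approximation. That connection suggested working with independent sets, though
our proof does not use it. The results of~\cite{FSS26} on other reward classes
are not treated here.

\paragraph{Multi-agent contracts.}
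For submodular rewards and binary actions, a PTAS was excluded by Ezra,
Feldman, and Schlesinger~\cite{EFS24} under value queries, and by D\"utting et
al.~\cite{DEFK25} under value and demand queries. Neither result covers GS
rewards.

\paragraph{Multi-agent multi-action contracts.}
When each agent controls many actions, Feldman et al.~\cite{FGPS26} exclude a
PTAS for matroid rank rewards, and Ezra et al.~\cite{EFMS26} do so for weighted
matroid rank rewards with only two agents. These results do not carry over to
binary actions, where both classes have an EPTAS~\cite{FSS26}.

\section{Model and Preliminaries}

\paragraph{The contract design problem.}
An instance consists of a finite set $A$ of agents, costs $c_i\geq0$, and a
monotone reward function $f:2^A\to[0,1]$ with $f(\emptyset)=0$. A \emph{team}
is a set $S\subseteq A$. The cheapest contract under which $S$ works in a pure
Nash equilibrium gives each $i\in S$ the share $c_i/f_i(S)$ and gives the
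others nothing~\cite{DEFK23}. The total payment and the principal's utility
are then
\[
    t(S):=\sum_{i\in S}\frac{c_i}{f_i(S)},
    \qquad
    g(S):=\bigl(1-t(S)\bigr)f(S),
\]
where $0/0:=0$. If some $i\in S$ has $c_i>0$ and $f_i(S)=0$, then $S$ cannot be
incentivized and $g(S):=-\infty$. The task is to maximize $g$. We write $\OPT$
for the maximum, which lies in $[0,1]$.

\paragraph{The reward function $f$.}
An \emph{OXS} function is specified by a bipartite graph between the agents
and a set of \emph{slots}, with nonnegative edge weights. The value $f(S)$ is
the largest weight of a matching that uses only agents of $S$. The function is
\emph{explicitly represented} if this weighted graph is part of the input, in
which case value and demand queries reduce to maximum-weight matching. We call
it \emph{slot-weighted} if all edges at any one slot have the same weight,
called the weight of that slot. OXS functions are GS, and GS functions are
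submodular~\cite{LLN06}.

\paragraph{Approximation terminology.}
A solution to a maximization problem is \emph{$(1-\eps)$-approximate} if its
value is at least $1-\eps$ times the optimum. A \emph{PTAS reduction} maps
instances of one problem to instances of another, and maps
$(1-\eps')$-approximate solutions back to $(1-\eps)$-approximate solutions.
Here $\eps'>0$ depends only on $\eps$, and both maps take polynomial time for
fixed $\eps$. The class APX consists of the optimization problems with a
polynomial-time constant-factor approximation. APX-hardness is always meant
under PTAS reductions. We use two published results.

\begin{theorem}[\cite{AK00}]
\label{thm:is}
Maximum Independent Set is APX-complete on simple graphs of maximum degree at
most three.
\end{theorem}

\begin{theorem}[\cite{DEFK23}]
\label{thm:constant}
For monotone submodular rewards, a polynomial-time algorithm using value
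queries finds a team whose utility is at least a fixed positive fraction of
$\OPT$.
\end{theorem}

\section{No PTAS for OXS Rewards}

This section contains the whole proof.

\begin{theorem}
\label{thm:main}
For explicitly represented OXS rewards, the optimal contract problem is
APX-complete under PTAS reductions. It remains so when all costs are equal,
each agent is adjacent to at most two slots, and the reward is slot-weighted
with two distinct weights. In particular, neither OXS nor GS rewards admit a
PTAS unless $\mathsf{P}=\mathsf{NP}$.
\end{theorem}

Section~\ref{subsec:construction} builds the instance.
Section~\ref{subsec:teams} shows that its optimal utility is an affine function
of the independence number, and Section~\ref{subsec:together} deduces the
theorem.

\subsection{From Independent Set to Contracts with OXS Rewards}
\label{subsec:construction}

Let $G=(V,E)$ be a simple graph with at least one vertex, and set
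\[
    N:=|V|,\qquad m:=|V|+|E|,\qquad Z:=m+N,\qquad \delta:=\frac{1}{5Z}.
\]

\paragraph{The OXS construction.}
The instance is defined as follows (see Figure~\ref{fig:gadget}).
\begin{enumerate}
    \item There are $m$ slots. Each vertex is a slot of weight $2/Z$, and each
    edge is a slot of weight $1/Z$.
    \item Each vertex $v$ has a group $A_v$ of agents. It consists of an agent
    $(v,v)$, adjacent to slot $v$, and, for each edge $e\ni v$, an agent
    $(v,e)$, adjacent to slots $v$ and $e$.
    \item Every agent has cost $2\delta/Z$.
\end{enumerate}
The slot weights sum to $1$, so the resulting OXS function $f$ takes values in
$[0,1]$. The instance can be built in polynomial time and satisfies the
restrictions in Theorem~\ref{thm:main}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
    y=0.85cm,
    agent/.style={draw,rounded corners=5pt,minimum width=13mm,font=\small},
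    slot/.style={draw,minimum size=6.5mm,font=\small},
    heavy/.style={line width=1.6pt}]
  \node[font=\small\bfseries] at (0,3.8) {Agents};
  \node[font=\small\bfseries] at (4.5,3.8) {Slots};
  \node[agent] (uu) at (0,3) {$(u,u)$};
  \node[agent] (ue) at (0,2) {$(u,e)$};
  \node[agent] (ve) at (0,1) {$(v,e)$};
  \node[agent] (vv) at (0,0) {$(v,v)$};
  \node[slot] (su) at (4.5,3) {$u$};
  \node[slot] (se) at (4.5,1.5) {$e$};
  \node[slot] (sv) at (4.5,0) {$v$};
  \draw[heavy] (uu) -- (su);
  \draw[heavy] (ue) -- (su);
  \draw[heavy] (ve) -- (sv);
  \draw[heavy] (vv) -- (sv);
  \draw (ue) -- (se);
  \draw (ve) -- (se);
\end{tikzpicture}
\caption{The construction around an edge $e=\{u,v\}$. Thick lines have weight
$2/Z$ and thin lines have weight $1/Z$.}
\label{fig:gadget}
\end{figure}

\subsection{Teams and Independent Sets}
\label{subsec:teams}

Call a team \emph{matchable} if some matching assigns a slot to each of its
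agents. For a team $S$, define its \emph{represented} vertices and its
\emph{lone} vertices by
\[
    R(S):=\{v\in V:|S\cap A_v|\geq1\},
    \qquad
    L(S):=\{v\in V:|S\cap A_v|=1\}.
\]

\begin{lemma}[Reward and payment of a team]
\label{lem:formulas}
If $S$ is not matchable, then $g(S)=-\infty$. If $S$ is matchable, then it has
a matching that fills $|S|$ slots, including all of $R(S)$, and
\[
    f(S)=\frac{|S|+|R(S)|}{Z},
    \qquad
    t(S)=\delta\bigl(2|S|-|L(S)|\bigr).
\]
\end{lemma}

\begin{proof}
If $S$ is not matchable, a maximum-weight matching omits some $i\in S$. Then
$f_i(S)=0$, so $g(S)=-\infty$.

Otherwise, start with a matching that covers $S$. Whenever a slot $v\in R(S)$
is empty, move an agent of $S\cap A_v$ into it; this vacates only an edge
slot. The result fills $|S|$ slots, including all of $R(S)$, so its weight is
$(|S|+|R(S)|)/Z$. It is optimal, since no matching of $S$ fills more slots or
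more vertex slots.

Subsets of $S$ are matchable too, so the formula for $f$ also gives the
marginals. Removing $i\in S\cap A_v$ lowers $|S|$ by one. It lowers $|R(S)|$ by
one if $v\in L(S)$, and leaves $R(S)$ unchanged otherwise. Hence $|L(S)|$
agents have marginal $2/Z$ and are paid $\delta$, while the rest have marginal
$1/Z$ and are paid $2\delta$.
\end{proof}

The next lemma shows that an independent set of size $k$ corresponds to
utility
\[
    \Phi(k):=1-2\delta m+\delta k .
\]

\begin{lemma}[Utility and independent sets]
\label{lem:correspondence}
The following hold.
\begin{enumerate}
    \item For every independent set $I$ of $G$, some team $S$ has
    $g(S)\geq\Phi(|I|)$.
    \item Given any team $S$, an independent set $I$ of $G$ with
    $g(S)\leq\Phi(|I|)$ can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, hire $(v,v)$ for every vertex $v$. For every edge $e$,
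choose an endpoint $u\notin I$ and hire $(u,e)$. Matching each agent to his
second coordinate fills all slots, so this team $S$ is matchable, $|S|=m$, and
$f(S)=1$. Since $I\subseteq L(S)$, Lemma~\ref{lem:formulas} gives
$g(S)=1-t(S)\geq\Phi(|I|)$.

For the second part, obtain $I$ from $L(S)$ by deleting one endpoint of each
edge contained in $L(S)$. Then $I$ is independent. We may assume that $S$ is
matchable, as otherwise $g(S)=-\infty$. The matching of
Lemma~\ref{lem:formulas} leaves $\ell:=m-|S|$ slots empty. Consider an edge
$e=\{u,v\}\subseteq L(S)$. The only two agents of $S$ in $A_u\cup A_v$ occupy
slots $u$ and $v$, so slot $e$ is empty. There are thus at most $\ell$ such
edges, and
\[
    |I|\geq|L(S)|-\ell .
\]
By Lemma~\ref{lem:formulas}, we have $f(S)\leq(m-\ell+N)/Z=1-5\delta\ell$ and
$t(S)\leq2\delta m\leq2/5$. Therefore
\[
    g(S)\leq\bigl(1-t(S)\bigr)(1-5\delta\ell)\leq1-t(S)-3\delta\ell .
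\]
Substituting $t(S)=\delta\bigl(2m-2\ell-|L(S)|\bigr)$ turns the right-hand
side into $\Phi\bigl(|L(S)|-\ell\bigr)$, which is at most $\Phi(|I|)$.
\end{proof}

\subsection{Putting It All Together}
\label{subsec:together}

What is left is to check that the reduction preserves approximation. This is
the only step that uses a bound on the degrees of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have maximum degree at most three, and let $k^\star$ be the size of its
largest independent set. The greedy algorithm shows that $k^\star\geq N/4$.
Since $|E|\leq3N/2$,
\[
    \frac1\delta=5\bigl(2N+|E|\bigr)\leq\frac{35N}{2}\leq70k^\star .
\]
By Lemma~\ref{lem:correspondence}, the constructed instance has
$\OPT=\Phi(k^\star)$. Let $\eps\in(0,1)$, let $S$ be a
$(1-\eps/70)$-approximate team, and let $I$ be the independent set that the
same lemma extracts from $S$. As $\OPT\leq1$,
\[
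    k^\star-|I|
    =\frac{\Phi(k^\star)-\Phi(|I|)}{\delta}
    \leq\frac{\OPT-g(S)}{\delta}
    \leq\frac{\eps}{70\delta}
    \leq\eps k^\star .
\]
So $I$ is $(1-\eps)$-approximate and the construction is a PTAS reduction.
APX-hardness follows from Theorem~\ref{thm:is}.

Explicitly represented OXS rewards are submodular and can be evaluated in
polynomial time, so Theorem~\ref{thm:constant} places the problem in APX.
Finally, these rewards are GS, and their value and demand queries can be
answered in polynomial time. A PTAS for OXS or GS rewards would therefore be a
PTAS for an APX-hard problem, which implies $\mathsf{P}=\mathsf{NP}$.
\end{proof}

\end{document}
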